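\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{algorithm,algpseudocode}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\mA}{\bm{A}}
\newcommand{\mB}{\bm{B}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\ones}{\bm{1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\opt}{OPT}
\DeclareMathOperator{\CR}{ratio}
\DeclareMathOperator{\dist}{dist}

\title{Tight Bounds for Single-Sink Oblivious Routing in $\ell_p$-Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
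\maketitle

\begin{abstract}
We determine the optimal competitive ratio of single-sink oblivious routing in undirected graphs, when the cost is the $\ell_p$-norm of the edge loads. For every fixed $1<p<\infty$ it is $\Theta\big((\log n)^{1/\min\{p,2\}}\big)$. In particular, the ratio for average latency, that is, for the sum of the squared loads, is $\Theta(\log n)$. This closes the gap between $\Omega(\sqrt{\log n})$ and $O(\log n)$ left by [Harsha-Hayes-Narayanan-R\"acke-Radhakrishnan, SODA '08]. For $p\neq2$, the best previous upper bound was the $O(\log n)$ guarantee for general demands of [Englert-R\"acke, FOCS '09].

Our routing is a convex combination of electrical flows, found in polynomial time by multiplicative scaling. The matching lower bound comes from a product of hypercubes of decreasing dimensions, and also holds in unweighted graphs.
\end{abstract}

\section{Introduction}

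We study how well traffic can be sent to a common destination along routes that are fixed before the traffic is known. We are given an undirected graph on $n$ vertices, with edge weights $w_e>0$ and a sink $\tau$. The cost of a vector $f$ of edge loads is
\begin{equation*}
\cost(f)=\Big(\sum_e w_e\abs{f_e}^p\Big)^{1/p}.
\end{equation*}
An \emph{oblivious routing} gives each vertex $s\ne\tau$ a distribution over simple paths from $s$ to $\tau$. We represent it by the non-negative matrix $\mA$ whose entry $\mA_{e,s}$ is the probability that the path of $s$ uses $e$. If each vertex $s$ sends $d_s\geq0$ units, the loads are $\mA d$. The \emph{competitive ratio} of $\mA$ is
\begin{equation*}
\CR(\mA)=\max_{d\geq 0,\ d\neq 0}\frac{\cost(\mA d)}{\opt(d)},
\end{equation*}
where $\opt(d)$ is the least cost achievable when $d$ is known. Let $\rho_p(n)$ be the supremum of $\min_{\mA}\CR(\mA)$ over all instances with at most $n$ vertices.

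The two extreme values of $p$ are understood. When $p=1$, shortest paths give $\rho_1(n)=1$. When $p=\infty$, the objective is congestion and the ratio is $\Theta(\log n)$ \cite{HKLR07,Rac08}.

When $p=2$, the quantity $\cost(f)^2$ is the total latency in a network where the delay of each edge is proportional to its load. Harsha, Hayes, Narayanan, R\"acke and Radhakrishnan \cite{HHNRR08} gave an $O(\log n)$-competitive single-sink routing for this objective, and proved a lower bound of $\Omega(\sqrt{\log n})$. In terms of norms, these bounds are $(\log n)^{1/2}$ and $(\log n)^{1/4}$. To our knowledge neither has been improved.

Finally, larger values of $p$ model polynomial delays. For $p\neq 1,2$, the best upper bound we are aware of is $\rho_p(n)=O(\log n)$, which holds even for demands between arbitrary pairs \cite{ER09,GHRS26}.

\subsection{Our Contributions}

We show that for every fixed $1<p<\infty$,
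\begin{equation*}
\rho_p(n)=\Theta\big((\log n)^{\theta}\big),\qquad\text{where}\quad\theta=\frac{1}{\min\{p,2\}}.
\end{equation*}
Thus the exponent decreases from $1$ to $1/2$ as $p$ goes from $1$ to $2$, and then stays at $1/2$. The two directions are the following theorems.

\begin{theorem}[Informal version of Theorem~\ref{thm:upper}]
For every $1<p<\infty$, every undirected graph has a single-sink oblivious routing with competitive ratio $O_p((\log n)^\theta)$. It can be computed in polynomial time.
\end{theorem}

\begin{theorem}[Informal version of Theorem~\ref{thm:lower}]
For every $1<p<\infty$, there are unweighted graphs in which every single-sink oblivious routing has competitive ratio $\Omega_p((\log n)^\theta)$.
\end{theorem}

If a load of $x$ on the edge $e$ causes a delay of $w_ex^k$, then the total latency is $\cost(f)^p$ with $p=k+1$. The two theorems therefore give the following, and its case $k=1$ closes the gap of \cite{HHNRR08}.

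\begin{corollary}
For every fixed $k\geq1$, the optimal competitive ratio of single-sink oblivious routing for average latency with delays $w_ex^k$ is $\Theta\big((\log n)^{(k+1)/2}\big)$.
\end{corollary}

For $k>1$ the previous upper bound was $O((\log n)^{k+1})$. We also show, non-constructively, that the upper bound is attained by the electrical flow for a single choice of conductances (Corollary~\ref{cor:single}).

\subsection{Our Techniques}

For the upper bound we work in the dual. Given edge lengths $y$, the vector $\mA^Ty$ lists the expected lengths of the routes. Since demands are non-negative and share a sink, it is enough to find a function that \emph{dominates} $\mA^Ty$ and has small gradient in the dual norm (Lemma~\ref{lem:certificate}). For an electrical routing we construct such a function from the heat kernel, and it depends linearly on $y$.

We control the resulting linear operator by two potentials on each edge (Definition~\ref{def:potentials}). Both are $O(\log n)$ on average, because heat flow can dissipate only $O(\log n)$ entropy. Suppose that they are $O(\log n)$ on every edge. Then the operator has norm $O(\sqrt{\log n})$ on $L^2$ and $O(\log n)$ on $L^\infty$, and interpolation gives the exponent $1/p$ for $p\leq2$. For $p>2$ the dual exponent is below $2$, and interpolating with $L^1$ loses a power of $\log n$. There we use a maximal inequality and the boundedness of the Riesz transform to keep the exponent $1/2$. To pass from the average edge to every edge, we repeatedly scale up the edges of large potential and average the routings we obtain.

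For the lower bound, consider a demand that occupies a random half of a $D$-dimensional hypercube. A router that knows the half can spread the flow over the whole cube cheaply. An oblivious path needs $\Omega(D)$ steps to be likely to leave it. This alone saves only a constant factor on the rest of the way to the sink. A polynomial saving requires $\Theta(\log D)$ halvings, and performing them in cubes of equal dimension would lose a factor of $\log\log n$. However, each halving makes all later work geometrically cheaper for the informed router. We can therefore give the $j$-th cube dimension only about $D/j^2$, and the product of all cubes has dimension $O(D)$.

\subsection{Related Works}

For congestion and arbitrary pairs, R\"acke \cite{Rac08} obtained the optimal ratio $O(\log n)$. Hajiaghayi, Kleinberg, Leighton and R\"acke proved single-sink congestion lower bounds of $\Omega(\log n)$ \cite{HKLR07} and, for random demands, of $\Omega(\sqrt{\log n})$ \cite{HKLR06}. Englert and R\"acke \cite{ER09} extended the $O(\log n)$ bound to all $\ell_p$-norms. In their model, which has arbitrary pairs and general load functions, they also proved a lower bound of $\Omega(\log n/\log\log n)$. We do not address the gap in that model.

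Electrical flows have been used for oblivious routing in \cite{HHNRR08,LN09,FKGS24,GHRSS24}. Interpolation between norms appears in this context in \cite{LN09,FKGS24}, and convex combinations of electrical flows in \cite{GHRSS24}. Gurel-Gurevich, Nachmias and Sachdeva \cite{GNS26} proved the optimal $O(\log n)$ bound on the localization of electrical flows. Goranci, Henzinger, R\"acke and Sricharan \cite{GHRS26} combined it with Brouwer's theorem to show that for each $p$, a single electrical routing is $O(\log n)$-competitive. Corollary~\ref{cor:single} borrows this use of a fixed point.

Several other ingredients of our upper bound are known. Bounding electrical flows by the entropy of a random walk is an idea from \cite{HHNRR08,GNS26}, and Lemma~\ref{lem:entropy} is a version of it for a walk killed at the sink. The Riesz transform estimate in Appendix~\ref{app:riesz} is proved by the obstacle method of Ouyang, Spector and Stockdale \cite{OSS26}, which was extended to manifolds in \cite{CJLL26} and to graphs in \cite{Wan26}. We repeat the short argument because we have a boundary condition. Bhaskara and Vijayaraghavan \cite{BV11} bound the $\ell_p$-norm of a non-negative matrix by the largest of a family of coordinate potentials, and Objois and Vladu \cite{OV25} scale up the coordinates whose potential is large. We use both devices with different potentials, and with the step sizes of Garg and K\"onemann \cite{GK07}.

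\section{Preliminaries}
\label{sec:prelim}

\subsection{Notations}

The graph is simple and connected. It has vertex set $V\cup\{\tau\}$ with $n=\abs V+1\geq 2$, and edge set $E$ with $m=\abs E$. We fix $1<p<\infty$ and put
\begin{equation*}
q=\frac p{p-1},\qquad H=1+\ln(1+4m)=O(\log n).
\end{equation*}
The symbol $C_p$ denotes a positive constant that depends only on $p$ and may change from line to line. We write $\Delta_E$ for the set of probability vectors on $E$. Products, quotients and inequalities of vectors are coordinate-wise. For a positive measure $\mu$ on a finite set, $\norm{z}_{r,\mu}=(\sum_i\mu_i\abs{z_i}^r)^{1/r}$.

\emph{Every function on $V$ is extended by the value $0$ at $\tau$.} We orient the edges arbitrarily, and set $(\mB u)_e=u(x)-u(x')$ for $e=(x,x')$. The net outflow of a flow $f\in\rr^E$ at the vertices of $V$ is $\mB^Tf$. By path decomposition, $\opt(d)=\min\{\cost(f):\mB^Tf=d\}$. The norm dual to $\cost$ is
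\begin{equation*}
\norm y_*=\Big(\sum_ec_e\abs{y_e}^q\Big)^{1/q},\qquad c_e=w_e^{1-q}.
\end{equation*}

\subsection{Heat Flow}

A pair $(\ell,\mu)$ is \emph{admissible} if $\ell\in\rr^E_{>0}$, $\mu\in\Delta_E$, and $\mu_e\geq1/(4m)$ for all $e$. Given such a pair, define conductances, vertex masses and a gradient by
\begin{equation*}
\kappa_e=\frac{\mu_e}{\ell_e^2},\qquad\nu_x=\sum_{e\ni x}\mu_e\quad(x\in V),\qquad\nabla u=\frac{\mB u}{\ell}.
\end{equation*}
Note that $\nu_x\geq1/(4m)$ and $\sum_x\nu_x\leq2$. The Laplacian
\begin{equation*}
(\Lap u)(x)=\frac1{\nu_x}\sum_{e=\{x,x'\}}\kappa_e\big(u(x)-u(x')\big)
\end{equation*}
is self-adjoint on $L^2(\nu)$ and satisfies $\ip u{\Lap u}_\nu=\norm{\nabla u}_{2,\mu}^2$. It is positive definite, since the graph is connected and $u(\tau)=0$.

Let $P_t=e^{-t\Lap}$, and define the heat kernel by $P_tu(v)=\sum_xh_t(v,x)u(x)\nu_x$. The kernel is symmetric and non-negative, and it satisfies
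\begin{equation}
\label{eq:kernel}
h_0(v,\cdot)=\frac{\ones_v}{\nu_v},\qquad\sum_xh_t(v,x)\nu_x\leq1,\qquad h_{2t}(s,\cdot)=\sum_vh_t(s,v)\nu_vh_t(v,\cdot).
\end{equation}
It decays exponentially in $t$, so the integrals below converge.

The function $\Gamma_s=\int_0^\infty h_t(s,\cdot)\,dt$ solves $\Lap\Gamma_s=\ones_s/\nu_s$. Hence $\kappa\,\mB\Gamma_s$ is the unit electrical flow from $s$ to $\tau$. This flow is acyclic, so it decomposes into simple paths. This defines the \emph{electrical routing} of $(\ell,\mu)$, whose matrix is
\begin{equation}
\label{eq:electrical}
\mA_{e,s}=\frac{\mu_e}{\ell_e}\,\abs{(\nabla\Gamma_s)_e}.
\end{equation}

The next estimate is needed only for $p>2$. We derive it in Appendix~\ref{app:riesz} from the Littlewood--Paley theory of Stein \cite{Ste70} and the method of \cite{OSS26}.

\begin{lemma}
\label{lem:analytic}
Let $(\ell,\mu)$ be admissible.
\begin{enumerate}
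\item For $1<\gamma<\infty$ and $z\in\rr^V$, we have $\norm{\sup_t\abs{P_tz}}_{\gamma,\nu}\leq C_\gamma\norm z_{\gamma,\nu}$, where $C_\gamma$ depends only on $\gamma$.
\item If $p>2$ and $t\mapsto a_t\in\rr^V$ is square integrable, then
\begin{equation*}
\Big\lVert\nabla\int_0^\infty P_ta_t\,dt\Big\rVert_{q,\mu}\leq C_p\Big\lVert\Big(\int_0^\infty a_t^2\,dt\Big)^{1/2}\Big\rVert_{q,\nu}.
\end{equation*}
\end{enumerate}
\end{lemma}

\subsection{Multiplicative Scaling}

Algorithm~\ref{alg:scale} turns a bound on weighted averages into a bound on every coordinate. We include its standard analysis in Appendix~\ref{app:scale}.

\begin{algorithm}[H]
\caption{Balancing potentials}
\label{alg:scale}
\begin{algorithmic}
\Require An oracle that, given $\lambda\in\Delta_E$, returns $\Phi\in\rr^E_{\geq0}$ with $\ip\lambda\Phi\leq1$.
\State $x\gets\ones$, \ $T\gets0$, \ $j\gets 0$
\While{$T<\ln(2m)$}
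\State $j\gets j+1$
\State $\Phi^j\gets$ the answer of the oracle to $x/\norm x_1$
\State $\delta_j\gets1/\max\{1,\norm{\Phi^j}_\infty\}$
\State $x\gets x\,(\ones+\delta_j\Phi^j)$, \ $T\gets T+\delta_j$
\EndWhile
\State \textbf{return} the convex coefficients $\alpha_j=\delta_j/T$
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:scale}
Algorithm~\ref{alg:scale} makes $O(m\log n)$ oracle calls, and $\sum_j\alpha_j\Phi^j_e\leq3$ for every $e$.
\end{lemma}

\section{Routings That Are Competitive on Average}
\label{sec:average}

\subsection{A Simple Bound for \texorpdfstring{$p=2$}{p=2}}

We bound competitive ratios through the following notion.

\begin{definition}
A vector $\Psi\in\rr^E_{\geq0}$ is a \emph{certificate} for a routing $\mA$ if, for every $y\in\rr^E_{\geq0}$, there is $u\in\rr^V$ such that
\begin{equation*}
u\geq\mA^Ty\qquad\text{and}\qquad\norm{\mB u}_*^q\leq\sum_e\Psi_ec_ey_e^q.
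\end{equation*}
\end{definition}

\begin{lemma}
\label{lem:certificate}
If $\Psi$ is a certificate for $\mA$, then $\CR(\mA)\leq\norm\Psi_\infty^{1/q}$. Moreover, if $\Psi^j$ is a certificate for $\mA^j$ and the $\alpha_j$ are convex coefficients, then $\sum_j\alpha_j\Psi^j$ is a certificate for $\sum_j\alpha_j\mA^j$.
\end{lemma}

\begin{proof}
Let $f$ be an optimal flow for $d\geq0$. Since $\mA d\geq0$, there is $y\geq0$ with $\norm y_*=1$ and $\ip y{\mA d}=\cost(\mA d)$. For the corresponding $u$,
\begin{equation*}
\cost(\mA d)=\ip{\mA^Ty}d\leq\ip ud=\ip{\mB u}f\leq\norm\Psi_\infty^{1/q}\opt(d).
\end{equation*}
For the second statement, take $u=\sum_j\alpha_ju^j$ and use the convexity of $\norm\cdot_*^q$.
\end{proof}

For the rest of this section we fix $\lambda\in\Delta_E$. Our goal is a routing with a certificate satisfying $\ip\lambda\Psi\leq C_pH^{q\theta}$. Set
\begin{equation}
\label{eq:lengths}
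\pi_e=\frac12\Big(\lambda_e+\frac1m\Big),\qquad\ell_e=\Big(\frac{\pi_e}{c_e}\Big)^{1/q}.
\end{equation}
Then $(\ell,\pi)$ is admissible and $\lambda\leq2\pi$. If we write $y=\ell\eta$, we have
\begin{equation}
\label{eq:change}
c_ey_e^q=\pi_e\eta_e^q\qquad\text{and}\qquad\norm{\mB u}_*=\norm{\nabla u}_{q,\pi}.
\end{equation}
The lengths $\ell$ now stay fixed, but the measure $\mu$ may differ from $\pi$.

\begin{definition}
\label{def:potentials}
Let $(\ell,\mu)$ be admissible. For $v\in V$ and $e=(x,x')$, let
\begin{equation*}
k_t(v,e)=\frac{\abs{h_t(v,x)-h_t(v,x')}}{\ell_e},\qquad b_t(v,e)=2+h_t(v,x)+h_t(v,x').
\end{equation*}
The \emph{potentials} of the edge $e$ are
\begin{equation*}
F_e=\int_0^\infty\sum_v\nu_v\frac{k_t(v,e)^2}{b_t(v,e)}\,dt,\qquad
S_e=\int_0^\infty\sum_v\nu_vk_t(v,e)\sum_{e'}\mu_{e'}k_t(v,e')\,dt.
\end{equation*}
\end{definition}

We have $F_e>0$, because $k_0(v,e)>0$ when $v\in V$ is an endpoint of $e$. Also, by \eqref{eq:kernel},
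\begin{equation}
\label{eq:mass}
\sum_e\mu_eb_t(v,e)=2+\sum_x\nu_xh_t(v,x)\leq3.
\end{equation}

\begin{lemma}
\label{lem:entropy}
For every admissible pair, $\ip\mu F\leq H-1$ and $\ip\mu S\leq3(H-1)$.
\end{lemma}

\begin{proof}
Let $\phi(z)=(1+z)\ln(1+z)-z$. Then $\phi'(z)=\ln(1+z)$, and $0\leq\phi(z)\leq z\ln(1+z)$ for $z\geq0$. Fix $v$, write $h=h_t(v,\cdot)$, and let $\mathcal E(t)=\sum_x\nu_x\phi(h(x))$. Both $h$ and $\ln(1+h)$ vanish at $\tau$, so
\begin{equation*}
-\mathcal E'(t)=\ip{\Lap h}{\ln(1+h)}_\nu=\sum_e\mu_e(\nabla h)_e\big(\nabla\ln(1+h)\big)_e\geq2\sum_e\mu_e\frac{k_t(v,e)^2}{b_t(v,e)}.
\end{equation*}
The last step applies $(a-a')(\ln a-\ln a')\geq2(a-a')^2/(a+a')$ to the values of $1+h$ at the endpoints of $e$. We have $\mathcal E(t)\geq0$ and $\mathcal E(0)=\nu_v\phi(1/\nu_v)\leq\ln(1+4m)=H-1$. Integrating over $t$, and summing over $v$ with weights $\nu_v$ of total mass at most $2$, gives the first bound. By Cauchy--Schwarz and \eqref{eq:mass},
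\begin{equation*}
\ip\mu S=\int_0^\infty\sum_v\nu_v\Big(\sum_e\mu_ek_t(v,e)\Big)^2dt\leq3\ip\mu F.\qedhere
\end{equation*}
\end{proof}

We now define the dominating function. For $\eta\in\mathbb C^E$, let
\begin{equation}
\label{eq:U}
a_t(v)=\sum_e\mu_e\eta_ek_t(v,e),\qquad U\eta=2\int_0^\infty P_ta_t\,dt.
\end{equation}
The map $U$ is linear. We allow complex vectors only in order to interpolate later.

\begin{lemma}
\label{lem:dominate}
Let $\mA$ be the electrical routing of an admissible pair $(\ell,\mu)$.
\begin{enumerate}
\item If $\eta\geq0$, then $U\eta\geq\mA^T(\ell\eta)$.
\item For all $\eta$, we have $\norm{\nabla U\eta}_{2,\mu}^2\leq6\sum_e\mu_eF_e\abs{\eta_e}^2$.
\item For all $\eta$ and $e$, we have $\abs{(\nabla U\eta)_e}\leq2S_e\norm\eta_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:kernel}, $\Gamma_s=2\int_0^\infty\sum_vh_t(s,v)\nu_vh_t(v,\cdot)\,dt$. With \eqref{eq:electrical} and the triangle inequality, this gives
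\begin{equation*}
\big(\mA^T(\ell\eta)\big)_s=\sum_e\mu_e\eta_e\abs{(\nabla\Gamma_s)_e}\leq2\int_0^\infty\sum_vh_t(s,v)\nu_va_t(v)\,dt=U\eta(s).
\end{equation*}
For the second statement, let $\hat a_t(i)$ be the coefficients of $a_t$ in an orthonormal eigenbasis of $\Lap$, with eigenvalues $\omega_i>0$. Cauchy--Schwarz in $t$ gives
\begin{equation*}
\norm{\nabla U\eta}_{2,\mu}^2=4\sum_i\omega_i\Big\lvert\int_0^\infty e^{-\omega_it}\hat a_t(i)\,dt\Big\rvert^2\leq2\int_0^\infty\norm{a_t}_{2,\nu}^2\,dt.
\end{equation*}
By Cauchy--Schwarz in $e$ and \eqref{eq:mass}, $\abs{a_t(v)}^2\leq3\sum_e\mu_e\abs{\eta_e}^2k_t(v,e)^2/b_t(v,e)$, and the statement follows. The third statement follows from $\abs{(\nabla P_ta_t)_e}\leq\sum_v\nu_vk_t(v,e)\abs{a_t(v)}$ and the definition of $S_e$.
\end{proof}

For $p=2$ this already reaches our goal. Take $\mu=\pi$. By \eqref{eq:change} and the first two statements, $\Psi=6F$ is a certificate, and $\ip\lambda\Psi\leq12H$ by Lemma~\ref{lem:entropy}. In this case $\kappa=c$ for every $\lambda$, so Lemmas~\ref{lem:scale} and~\ref{lem:certificate} recover the upper bound of \cite{HHNRR08}.

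\subsection{The Range \texorpdfstring{$1<p\leq2$}{1<p<=2}}

Here $q\geq2$, and we interpolate between the last two statements of Lemma~\ref{lem:dominate}. This requires $S_e$ to be small on every edge, which we arrange by varying $\mu$.

\begin{lemma}
\label{lem:small}
Let $1<p\leq2$. There is a convex combination of $O(m\log n)$ electrical routings with a certificate $\Psi$ such that $\ip\lambda\Psi\leq(36H)^{q-1}$.
\end{lemma}

\begin{proof}
Run Algorithm~\ref{alg:scale} with the following oracle. On the query $\lambda'$, take $\mu=(\pi+\lambda')/2$ and return $S/(6H)$, computed for the admissible pair $(\ell,\mu)$. The answer is valid because $\ip{\lambda'}S\leq2\ip\mu S\leq6H$. We mark the objects of the $j$-th call with a superscript $j$. Lemma~\ref{lem:scale} gives $\sum_j\alpha_jS^j_e\leq18H$ for all $e$. Define
\begin{equation*}
\mA=\sum_j\alpha_j\mA^j,\qquad\bar U=\sum_j\alpha_jU^j,\qquad\sigma=12\sum_j\alpha_j\mu^jF^j.
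\end{equation*}
The vector $\sigma$ is positive, and $\sum_e\sigma_e\leq12H$ by Lemma~\ref{lem:entropy}.

All calls use the same lengths, and hence the same operator $\nabla$. Lemma~\ref{lem:dominate} gives $\norm{\nabla\bar U\eta}_\infty\leq36H\norm\eta_\infty$. Since $\pi\leq2\mu^j$, it also gives
\begin{equation*}
\norm{\nabla\bar U\eta}_{2,\pi}^2\leq2\sum_j\alpha_j\norm{\nabla U^j\eta}_{2,\mu^j}^2\leq\norm\eta_{2,\sigma}^2.
\end{equation*}
We apply the Riesz--Thorin theorem with the measure $\sigma$ on the domain and $\pi$ on the range, and obtain
\begin{equation*}
\norm{\nabla\bar U\eta}_{q,\pi}^q\leq(36H)^{q-2}\sum_e\sigma_e\abs{\eta_e}^q.
\end{equation*}
For $\eta\geq0$ we have $\bar U\eta\geq\mA^T(\ell\eta)$. By \eqref{eq:change}, the vector $\Psi=(36H)^{q-2}\sigma/\pi$ is therefore a certificate for $\mA$. Finally, $\lambda\leq2\pi$ gives $\ip\lambda\Psi\leq24H(36H)^{q-2}$.
\end{proof}

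\subsection{The Range \texorpdfstring{$p>2$}{p>2}}

Now $1<q<2$, and the choice $\mu=\pi$ suffices.

\begin{lemma}
\label{lem:large}
Let $p>2$. The electrical routing of $(\ell,\pi)$ has the certificate $\Psi=C_pH^{q/2}(\ones+F/H)$. Moreover, $\ip\lambda{\ones+F/H}\leq3$.
\end{lemma}

\begin{proof}
The last inequality follows from $\lambda\leq2\pi$ and Lemma~\ref{lem:entropy}. Fix $\eta\geq0$, and let $X=\sum_e\pi_e\eta_e^q$ and $X'=\sum_e\pi_eF_e\eta_e^q$. We write $\eta=\eta^{1-q/2}\eta^{q/2}$ in \eqref{eq:U} and apply Cauchy--Schwarz. This gives $\int_0^\infty a_t(v)^2\,dt\leq Z(v)Y(v)$, where
\begin{equation*}
Z(v)=\sup_t\sum_e\pi_e\eta_e^{2-q}b_t(v,e),\qquad Y(v)=\int_0^\infty\sum_e\pi_e\eta_e^q\frac{k_t(v,e)^2}{b_t(v,e)}\,dt.
\end{equation*}
By the definition of $F$, we have $\sum_v\nu_vY(v)=X'$.

To bound $Z$, let $\gamma=q/(2-q)>1$ and $z(x)=\nu_x^{-1}\sum_{e\ni x}\pi_e\eta_e^{2-q}$. The definition of $b_t$ gives
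\begin{equation*}
Z(v)=2\sum_e\pi_e\eta_e^{2-q}+\sup_tP_tz(v).
\end{equation*}
By Jensen's inequality, $(\sum_e\pi_e\eta_e^{2-q})^\gamma\leq X$ and $\norm z_{\gamma,\nu}^\gamma\leq2X$. The first part of Lemma~\ref{lem:analytic} then yields $\sum_v\nu_vZ(v)^\gamma\leq C_pX$.

We now use the second part of Lemma~\ref{lem:analytic}, followed by H\"older's inequality with exponents $2/(2-q)$ and $2/q$:
\begin{align*}
\norm{\nabla U\eta}_{q,\pi}^q&\leq C_p\sum_v\nu_v\big(Z(v)Y(v)\big)^{q/2}
\leq C_p\Big(\sum_v\nu_vZ(v)^\gamma\Big)^{1-q/2}\Big(\sum_v\nu_vY(v)\Big)^{q/2}\\
&\leq C_pH^{q/2}X^{1-q/2}(X'/H)^{q/2}\leq C_pH^{q/2}(X+X'/H).
\end{align*}
Since $U\eta\geq\mA^T(\ell\eta)$, the lemma follows from \eqref{eq:change}.
\end{proof}

\section{From Average to Worst-Case Guarantees}
\label{sec:worst}

It remains to balance the certificates. We measure running time in arithmetic operations on real numbers, counting a power or a logarithm as one operation. Let $W=\max_ew_e/\min_ew_e$.

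\begin{theorem}
\label{thm:upper}
Let $1<p<\infty$. Every instance has an oblivious routing $\mA$ with
\begin{equation*}
\CR(\mA)\leq C_p(\log n)^{1/\min\{p,2\}}.
\end{equation*}
For $p\leq2$ the constant does not depend on $p$. The routing is a convex combination of $O(m^2\log^2n)$ electrical routings, and can be computed in time polynomial in $n$ and $\log W$.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg:scale}. On the query $\lambda$, the oracle constructs the routing of Lemma~\ref{lem:small} if $p\leq2$, and returns $\Psi/(36H)^{q-1}$. If $p>2$, it constructs the routing of Lemma~\ref{lem:large} and returns $(\ones+F/H)/3$. Let $\mA$ be the combination of these routings with the coefficients $\alpha_j$.

By Lemmas~\ref{lem:scale} and~\ref{lem:certificate}, $\CR(\mA)^q$ is at most $3(36H)^{q-1}$ in the first case and at most $C_pH^{q/2}$ in the second. This is the claimed bound, as $(q-1)/q=1/p$. In total we evaluate the potentials of $O(m^2\log^2n)$ admissible pairs. Appendix~\ref{app:time} shows that sufficiently accurate values can be computed in polynomial time.
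\end{proof}

If we do not ask for an algorithm, the averaging can be replaced by a fixed point. We prove the following in Appendix~\ref{app:single}.

\begin{corollary}
\label{cor:single}
For every $1<p<\infty$ and every instance, there are conductances whose electrical routing has competitive ratio at most $C_p(\log n)^{1/\min\{p,2\}}$.
\end{corollary}

\section{A Matching Lower Bound}
\label{sec:lower}

\begin{theorem}
\label{thm:lower}
Let $1<p<\infty$. For every sufficiently large $n$, there is a graph with unit weights and at most $n$ vertices in which every single-sink oblivious routing $\mA$ satisfies
\begin{equation*}
\CR(\mA)\geq\frac1{C_p}(\log n)^{1/\min\{p,2\}}.
\end{equation*}
\end{theorem}

The building block is a random demand on a hypercube. It is cheap to flatten, yet it stays correlated over distances proportional to the dimension. Let $\dist$ denote Hamming distance, and let $\beta=\min\{p-1,1\}$.

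\begin{lemma}
\label{lem:block}
For every integer $D\geq1$, there are a number $Q\geq2^\beta$ and a random function $g:\{\pm1\}^D\to\rr_{\geq0}$ with the following properties.
\begin{enumerate}
\item In every outcome, $\sum_xg(x)^p=2^DQ$.
\item In every outcome, there is a flow $f$ on the hypercube with net outflow $g-1$ and $\sum_e\abs{f_e}^p\leq2^DQD^{1-p\theta}$.
\item For all vertices $s$ and $x$, we have $\EE\big[g(s)g(x)^{p-1}\big]\geq Q\big(1-4p\dist(s,x)/D\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $p\leq2$, so that $p\theta=1$. Choose a coordinate $i$ and a sign $\xi$ uniformly at random, and let $g(x)=1+\xi x_i$ and $Q=2^{p-1}$. The first property is clear. For the second, send one unit along each of the $2^{D-1}$ edges in direction $i$, away from the endpoint with $x_i=\xi$. For the third, the product $g(s)g(x)^{p-1}$ equals $2^p$ if $s_i=x_i=\xi$, and is $0$ otherwise. Its expectation is $Q(1-\dist(s,x)/D)$.

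Suppose that $p>2$. Let $\varepsilon=D^{-1/2}$, choose independent uniform signs $\xi_1,\dots,\xi_D$, and let $g(x)=\prod_i(1+\varepsilon\xi_ix_i)$. Put
\begin{equation*}
a=\frac{(1+\varepsilon)^p+(1-\varepsilon)^p}2,\qquad a'=\frac{(1-\varepsilon)(1+\varepsilon)^{p-1}+(1+\varepsilon)(1-\varepsilon)^{p-1}}2.
\end{equation*}
The first property holds with $Q=a^D$. By Jensen's inequality $a\geq(1+\varepsilon^2)^{p/2}\geq1+1/D$, so $Q\geq2$.

For the second property, let $g_{>i}(x)=\prod_{l>i}(1+\varepsilon\xi_lx_l)$. Along each edge in direction $i$, send $\varepsilon g_{>i}(x)$ units away from the endpoint $x$ with $x_i=\xi_i$. The net outflow of direction $i$ is $\varepsilon\xi_ix_ig_{>i}=g_{>i-1}-g_{>i}$, and these sum to $g-1$. Moreover,
\begin{equation*}
\sum_e\abs{f_e}^p=\sum_i2^{D-1}\varepsilon^pa^{D-i}\leq2^DQD^{1-p/2}.
\end{equation*}

For the third property, independence gives $\EE[g(s)g(x)^{p-1}]=Q(a'/a)^{\dist(s,x)}$. By the mean value theorem and the bound $(1+\varepsilon)^{p-2}\leq2a$,
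\begin{equation*}
a-a'=\varepsilon\big((1+\varepsilon)^{p-1}-(1-\varepsilon)^{p-1}\big)\leq2(p-1)\varepsilon^2(1+\varepsilon)^{p-2}\leq4pa/D.
\end{equation*}
Bernoulli's inequality completes the proof.
\end{proof}

\subsection{A Product of Shrinking Hypercubes}

We now prove Theorem~\ref{thm:lower}, starting with a weighted graph.

\paragraph{The instance.}
Fix an integer $D\geq1$, and let $D_j=\lceil D/j^2\rceil$ for $j=1,\dots,D$. Let
\begin{equation*}
V=\{\pm1\}^{D_1}\times\dots\times\{\pm1\}^{D_D},
\end{equation*}
and write $x=(x^1,\dots,x^D)$ for its elements. Since $\sum_jD_j\leq3D$, we have $N:=\abs V\leq2^{3D}$. Two vertices that differ in exactly one coordinate are adjacent. If this coordinate lies in block $j$, the edge has weight $j^{2(p-1)}/D_j$. In addition, each vertex is joined to $\tau$ by an edge of weight $1$.

Let $g_j$ and $Q_j$ be given by Lemma~\ref{lem:block} in dimension $D_j$, with the $g_j$ independent. The demand is $d(x)=\prod_jg_j(x^j)$. With $Q=\prod_jQ_j$, every outcome satisfies $\sum_xd(x)^p=NQ$.

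\paragraph{Bounding the optimum.}
Let $d_{>j}(x)=\prod_{l>j}g_l(x^l)$. Fixing all blocks other than $j$ gives a copy of the $j$-th hypercube, on which $d_{>j}$ is constant. In each such copy we use the flow of Lemma~\ref{lem:block} multiplied by this constant. The net outflow of block $j$ is $(g_j-1)d_{>j}=d_{>j-1}-d_{>j}$. We also send one unit along every edge to $\tau$. The total net outflow is $d$, and the parts of the flow use disjoint sets of edges. Hence, in every outcome,
\begin{align}
\opt(d)^p&\leq N\sum_{j=1}^D\frac{j^{2(p-1)}}{D_j}\,D_j^{1-p\theta}\prod_{l\geq j}Q_l+N\notag\\
&\leq NQ\Big(D^{-p\theta}\sum_{j\geq1}j^{2(p-1)+2p\theta}\,2^{-\beta(j-1)}+2^{-\beta D}\Big)\leq C_p\,NQ\,D^{-p\theta}.\label{eq:opt}
\end{align}

\paragraph{Bounding an oblivious routing.}
Give each edge of block $j$ the length $\delta_e=1/D_j$, and each edge to $\tau$ the length $\delta_e=1$. Define the random vector
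\begin{equation*}
y_e=\delta_e\max_{x\in e\cap V}d(x)^{p-1}.
\end{equation*}
An edge $e=\{x,x'\}$ of block $j$ has $c_e=j^{-2}D_j^{q-1}$, so $c_ey_e^q\leq(d(x)^p+d(x')^p)/(j^2D_j)$. Each vertex lies on $D_j$ edges of block $j$, and therefore
\begin{equation}
\label{eq:dual}
\norm y_*^q\leq NQ\Big(\sum_jj^{-2}+1\Big)\leq3NQ.
\end{equation}

Fix a path $P$ from $s$ to $\tau$. Call an edge of $P$ \emph{early} if the edges before it have total length at most $1/(8p)$. Since $P$ has length at least $1$, its early edges have total length at least $1/(8p)$. If an early edge starts at $x$, then $\sum_j\dist(s^j,x^j)/D_j\leq1/(8p)$. By independence and Lemma~\ref{lem:block},
\begin{equation*}
\EE\big[d(s)d(x)^{p-1}\big]\geq Q\prod_j\Big(1-4p\frac{\dist(s^j,x^j)}{D_j}\Big)\geq Q\Big(1-4p\sum_j\frac{\dist(s^j,x^j)}{D_j}\Big)\geq\frac Q2.
\end{equation*}
Summing over the early edges gives $\EE\big[d(s)\sum_{e\in P}y_e\big]\geq Q/(16p)$.

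The paths of an oblivious routing $\mA$ do not depend on $d$. Averaging over them and summing over $s$, we get $\EE\ip y{\mA d}\geq NQ/(16p)$. By \eqref{eq:dual}, some outcome satisfies
\begin{equation*}
\cost(\mA d)\geq\frac{NQ}{16p\,(3NQ)^{1/q}}\geq\frac{(NQ)^{1/p}}{48p}.
\end{equation*}
Together with \eqref{eq:opt}, this shows that $\CR(\mA)\geq D^\theta/C_p$.

\paragraph{Removing the weights.}
Multiply all weights by $D$, so that they lie in $[1,D^{2p}]$, and round them up to integers. This changes competitive ratios by a factor of at most $2$. Then replace each edge of weight $w$ by a path of $w$ edges of unit weight. Simple paths between original vertices correspond to each other in the two graphs, and demands on the original vertices have the same costs. The new graph has at most $2^{C_pD}$ vertices. Taking $D=\lfloor(\log_2n)/C_p\rfloor$ proves Theorem~\ref{thm:lower}.\qed

\appendix

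\section{Proofs from Section~\ref{sec:prelim}}

\subsection{Proof of Lemma~\ref{lem:analytic}}
\label{app:riesz}

We use Stein's maximal and square function inequalities, in the case of a finite space.

\begin{theorem}[{\cite[Chapter III, Maximal Theorem, and Chapter IV, Theorem 10]{Ste70}}]
\label{thm:stein}
Let $(T_t)_{t\geq0}$ be a continuous semigroup of self-adjoint operators on $L^2(\nu)$, where $\nu$ is a positive measure on a finite set. Assume that each $T_t$ preserves non-negativity and satisfies $T_t\ones=\ones$. Then for $1<\gamma<\infty$ and every $z$,
\begin{equation*}
\big\lVert\sup_t\abs{T_tz}\big\rVert_{\gamma,\nu}+\Big\lVert\Big(\int_0^\infty t\,\abs{\partial_tT_tz}^2\,dt\Big)^{1/2}\Big\rVert_{\gamma,\nu}\leq C_\gamma\norm z_{\gamma,\nu},
\end{equation*}
where $C_\gamma$ depends only on $\gamma$.
\end{theorem}

Our semigroup $P_t$ loses mass at the sink, but the same bounds hold for it. Take two copies of $V$, each with the measure $\nu$ and the conductances $\kappa$ on its internal edges. Replace every edge $e=\{x,\tau\}$ by an edge of conductance $\kappa_e/2$ between the two copies of $x$. The heat semigroup of this graph satisfies the assumptions of Theorem~\ref{thm:stein}. Its Laplacian maps $(z,-z)$ to $(\Lap z,-\Lap z)$, so the semigroup maps $(z,-z)$ to $(P_tz,-P_tz)$. Both bounds therefore transfer to $P_t$, which proves the first part of Lemma~\ref{lem:analytic}.

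For the second part, let $\Lambda=\Lap^{1/2}$. The proof of the next lemma follows \cite{OSS26,CJLL26,Wan26}.

\begin{lemma}
\label{lem:riesz}
If $1<q<2$, then $\norm{\nabla u}_{q,\mu}\leq C_p\norm{\Lambda u}_{q,\nu}$ for every $u\in\rr^V$.
\end{lemma}

\begin{proof}
The operator $R=\nabla\Lambda^{-1}$ is an isometry from $L^2(\nu)$ into $L^2(\mu)$. We show that for $z\geq0$ and $\alpha>0$,
\begin{equation}
\label{eq:weak}
\mu\{e:\abs{(Rz)_e}>\alpha\}\leq2\norm z_{1,\nu}/\alpha.
\end{equation}
Splitting into positive and negative parts gives the same bound for every real $z$, with the constant $4$. The Marcinkiewicz interpolation theorem then proves the lemma.

The operator $\Lambda$ is a positive multiple of $\int_0^\infty(I-P_t)\,t^{-3/2}\,dt$. Hence its off-diagonal entries are non-positive, and $\Lambda\ones\geq0$. Let $u$ minimize $\frac12\ip u{\Lambda u}_\nu-\ip{z-\alpha\ones}u_\nu$ over $u\geq0$. Put $\psi=z-\Lambda u$ and $\Omega=\{x:u(x)>0\}$.

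The optimality conditions say that $\psi\leq\alpha$, with equality on $\Omega$. Outside $\Omega$ we have $\Lambda u\leq0$, so $\psi\geq0$ everywhere. Also $\norm\psi_{1,\nu}=\norm z_{1,\nu}-\ip{\Lambda\ones}u_\nu\leq\norm z_{1,\nu}$. It follows that
\begin{equation*}
\nu(\Omega)\leq\norm z_{1,\nu}/\alpha\qquad\text{and}\qquad\norm{R\psi}_{2,\mu}^2=\norm\psi_{2,\nu}^2\leq\alpha\norm z_{1,\nu}.
\end{equation*}
Now $Rz=R\psi+\nabla u$. The last term vanishes except on the edges that meet $\Omega$, and these have $\mu$-measure at most $\nu(\Omega)$. Chebyshev's inequality for $R\psi$ gives \eqref{eq:weak}.
\end{proof}

We can now prove the second part of Lemma~\ref{lem:analytic}.

\begin{proof}
Let $c_0=\int_0^\infty r^{-1/2}e^{-r}\,dr$. Evaluating both sides on eigenfunctions shows that
\begin{equation*}
\Lambda P_t=\frac1{c_0}\int_1^\infty(r-1)^{-1/2}\,t^{1/2}\Lap P_{rt}\,dr.
\end{equation*}
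For $z\in\rr^V$, let $G(v)=(\int_0^\infty t\,\abs{\Lap P_tz(v)}^2dt)^{1/2}$. The function $t\mapsto t^{1/2}\Lap P_{rt}z(v)$ has norm $G(v)/r$ in $L^2(dt)$. By Minkowski's inequality,
\begin{equation*}
\Big(\int_0^\infty\abs{\Lambda P_tz(v)}^2dt\Big)^{1/2}\leq c_1G(v),\qquad c_1=\frac1{c_0}\int_1^\infty\frac{dr}{r\sqrt{r-1}}<\infty.
\end{equation*}
Let $u=\int_0^\infty P_ta_t\,dt$. Self-adjointness, Cauchy--Schwarz and H\"older's inequality give
\begin{equation*}
\ip{\Lambda u}z_\nu=\sum_v\nu_v\int_0^\infty a_t(v)\,\Lambda P_tz(v)\,dt\leq c_1\Big\lVert\Big(\int_0^\infty a_t^2\,dt\Big)^{1/2}\Big\rVert_{q,\nu}\norm G_{p,\nu}.
\end{equation*}
By Theorem~\ref{thm:stein} for $P_t$, we have $\norm G_{p,\nu}\leq C_p\norm z_{p,\nu}$. Taking the supremum over $\norm z_{p,\nu}\leq1$ bounds $\norm{\Lambda u}_{q,\nu}$, and Lemma~\ref{lem:riesz} completes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:scale}}
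\label{app:scale}

\begin{proof}
Iteration $j$ multiplies $\norm x_1$ by at most $1+\delta_j$, so $\norm x_1\leq me^T$ throughout. We also have $T\leq\ln(2m)+1$ throughout. Every iteration either increases $T$ by $1$ or doubles a coordinate of $x$, and no coordinate decreases. Hence there are $O(m\log n)$ iterations.

Since $1+z\geq2^z$ on $[0,1]$, at termination $2^{\sum_j\delta_j\Phi^j_e}\leq x_e\leq me^T\leq e^{2T}$. Therefore $\sum_j\alpha_j\Phi_e^j\leq2/\ln2\leq3$.
\end{proof}

\section{Proofs from Section~\ref{sec:worst}}

\subsection{Proof of the Running Time in Theorem~\ref{thm:upper}}
\label{app:time}

\begin{proof}
It suffices to compute $\tilde F_e\in[F_e,F_e+1]$ and $\tilde S_e\in[S_e,S_e+1]$. Indeed, the estimates of Lemma~\ref{lem:dominate} and the certificate of Lemma~\ref{lem:large} remain valid when the potentials are increased. Moreover, Lemma~\ref{lem:entropy} gives $\ip\mu{\tilde F}\leq H$ and $\ip\mu{\tilde S}\leq3H$, which is all that we used of it.

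Normalize the weights to lie in $[1,W]$. The lengths \eqref{eq:lengths} equal $\pi_e^{1/q}w_e^{1/p}$, so they lie in $[1/(2m),W]$. This gives $\norm{\nabla u}_{2,\mu}^2\leq8m^2\norm u_{2,\nu}^2$. Summing along a path to $\tau$ gives $\abs{u(x)}\leq4mW\norm{\nabla u}_{2,\mu}$. Hence the spectrum of $\Lap$ lies in $[1/K,K]$, where $K=32m^2W^2$.

All masses $\mu_e$ and $\nu_x$ are at least $1/(4m)$, and $\norm{h_0(v,\cdot)}_{2,\nu}^2\leq4m$. By the spectral theorem, the entries of $h_t(v,\cdot)$ and of $\sqrt t\,\nabla h_t(v,\cdot)$ are $O(m)$, and so are their derivatives with respect to $\ln t$. Moreover,
\begin{equation*}
\sqrt t\,k_t(v,e)\leq4m\sqrt{tK}\,e^{-t/K}.
\end{equation*}
After the change of variable from $t$ to $\ln t$, the integrands defining $F_e$ and $S_e$ are therefore $O(m^3)$-Lipschitz. Their integrals outside a range $\abs{\ln t}\leq O(\log K)$ are at most $1/8$. Inside this range, a Riemann sum with $O(m^3\log^2K)$ nodes has error at most $1/8$.

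At each node we approximate $P_t$ by $(I-t\Lap/2^i)^{2^i}$, using $i$ squarings. The error in operator norm is at most $2^{-i}$ once $2^i\geq tK$. Thus $i=O(\log K)$ changes the Riemann sums by at most $1/4$. Adding $1/2$ to the results gives $\tilde F_e$ and $\tilde S_e$. Finally, each electrical routing is computed by inverting $\Lap$ and decomposing the flows into paths.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:single}}
\label{app:single}

\begin{proof}
For $\lambda\in\Delta_E$, let $\Phi(\lambda)=F+S$, computed for the pair $(\ell,\pi)$ of \eqref{eq:lengths}. The integrands are continuous in $\lambda$ and decay exponentially in $t$, uniformly on $\Delta_E$, so $\Phi$ is continuous. Lemma~\ref{lem:entropy} gives $\ip\lambda{\Phi(\lambda)}\leq8H$.

Let $z(\lambda)$ be the positive part of $\Phi(\lambda)-9H\ones$. By Brouwer's theorem, the map $\lambda\mapsto(\lambda+z(\lambda))/(1+\norm{z(\lambda)}_1)$ has a fixed point, and there $z=\norm z_1\lambda$. If $z\neq0$, then $\Phi_e>9H$ on the support of $\lambda$, which contradicts $\ip\lambda\Phi\leq8H$. Hence $F_e,S_e\leq9H$ for all $e$.

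Consider the electrical routing of this pair. If $p>2$, Lemmas~\ref{lem:large} and~\ref{lem:certificate} bound its ratio by $C_p\sqrt H$. If $p\leq2$, Lemma~\ref{lem:dominate} shows that $\nabla U$ has norm at most $\sqrt{54H}$ on $L^2(\pi)$ and at most $18H$ on $L^\infty(\pi)$. By the Riesz--Thorin theorem, its norm on $L^q(\pi)$ is $O(H^{1/q}H^{1-2/q})=O(H^{1/p})$. The result follows from \eqref{eq:change} and Lemma~\ref{lem:certificate}.
\end{proof}

\end{document}
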